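# Uniqueness of the Replica Continuation for Products of Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica approach obtains the free energy of a product of random $R\times R$ matrices from the largest eigenvalue $\Lambda(n)$ of the replicated transfer matrix, which is defined for integer $n$. We ask whether these eigenvalues determine the free energy when the matrix entries are positive and bounded away from zero and infinity. They do for distributions with a ground state gap, which include ferromagnetic random field chains with discrete disorder, and for almost every distribution with finitely many values. In general they do not. For every $R\ge2$, and arbitrarily close to any distribution, we construct a family with the same $\Lambda(n)$ at all integers whose free energies fill an interval, although no transition occurs at any real $n$. The complete spectrum of the replica symmetric block always suffices.

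## I. Introduction

The free energy of a disordered chain is the Lyapunov exponent of a product of random transfer matrices [1]. It is rarely computable, whereas the growth rate of the $n$-th moment of the partition function is an eigenvalue $\Lambda(n)$ of a finite matrix. The replica method tries to reach the first quantity from the second by continuation to $n=0$.

Weigt [2], extending work with Monasson [3], block-diagonalized the replicated transfer matrix under replica permutations. He proposed a continuation of each block and related the symmetric block to the free energy and the others to correlation functions. For Ising chains this analysis was developed in [4,5], and Lucibello, Morone and Rizzo [5] recovered most of its results without replicas. Integer moments and their relation to transfer operators are studied in [6–8]. For positive matrices, Pollicott [9] and Jurga and Morris [10] obtained the Lyapunov exponent rigorously from a Fredholm determinant.

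These works construct one continuation, starting from the distribution of the disorder. They do not show that the integer data force it, a difficulty noted again recently in [11]. For a finite system with bounded disorder the moments determine the law of the partition function. The replica method, however, keeps only the largest eigenvalue, and so takes the thermodynamic limit first. The failures of the method that are known to us come from unbounded disorder or from a singularity in $n$ [12–14]. Neither occurs for bounded positive matrices, so one might expect the continuation to be unique.

We show that this expectation is false in general and true in two broad cases. The negative result holds already for $2\times2$ matrices. The positive results cover standard chains with discrete disorder and almost all finitely supported distributions.

Sec. II fixes the notation and Sec. III collects known tools. In Sec. IV we prove uniqueness in the presence of a gap. Sec. V treats the complete symmetric spectrum and generic distributions. The counterexample is constructed in Sec. VI, and Sec. VII deals with correlation lengths. After a summary, three appendices supply the longer estimates.

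## II. The replicated transfer matrix

Let $R\ge2$. An *ensemble* is a probability distribution $P$ with compact support in the set of $R\times R$ matrices with strictly positive entries. It is *finite* if its support is finite. For independent $T_1,T_2,\dots$ with law $P$ we put $M_k=T_k\cdots T_1$. A *product* always means a product of matrices from the support, and $\lambda(M)$ is its Perron eigenvalue. The letters $C$ and $c$ denote positive constants whose values may change.

By the Birkhoff–Hopf theory [15] there is $0<\theta<1$ such that every product $M$ of length $k$ has two properties.

* **(P1)** All entries lie between $\lambda(M)/C$ and $C\lambda(M)$.
* **(P2)** The columns, normalized to unit sum, differ by at most $C\theta^k$. The other eigenvalues satisfy $|\lambda_i|\le\theta^k\lambda(M)$ for $i=2,\dots,R$.

By (P1), $\lambda$ is multiplicative up to a constant factor. Hence the limits

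$$
\Lambda(n)=\lim_{N\to\infty}\big(\mathbb E\,\lambda(M_N)^n\big)^{1/N},\qquad
\gamma=\lim_{N\to\infty}\frac1N\,\mathbb E\ln\lambda(M_N) \tag{1}
$$

exist for real $n$, and $\mathbb E\,\lambda(M_N)^n/\Lambda(n)^N$ is bounded above and below uniformly in $N$. The free energy per site is $-\gamma/\beta$.

For integer $n\ge0$ the replicated transfer matrix is $\mathcal T_n=\mathbb E\,T^{\otimes n}$. Since $\mathbb E(\operatorname{tr}M_N)^n=\operatorname{tr}\mathcal T_n^N$, its Perron eigenvalue is $\Lambda(n)$. The Perron vector is invariant under permutations, so $\Lambda(n)$ belongs to the replica symmetric block

$$
\mathcal T_n^{[n]}=\mathbb E\,\mathrm{Sym}^nT .
$$

Our question is whether $\Lambda(1),\Lambda(2),\dots$ determine $\gamma$. Quantities belonging to a second ensemble carry a tilde.

## III. Some remarks on the transfer operator

The material of this section is standard, cf. [9,10,16].

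Let $\ell(v)=\sum_sv_s$ and $h_M(x)=Mx/\ell(Mx)$. We identify the complex hyperplane $\ell(x)=1$ with $\mathbb C^{R-1}$, equipped with the maximum norm. Let $\Delta$ be the real simplex in it, $U$ the $r_0$-neighbourhood of $\Delta$, and $x_M\in\Delta$ the image of the barycentre under $h_M$. If $r_0$ is small, (P1) and (P2) give, on $U$ and for all products of length $k$,

$$
|\nabla\ln\ell(Mx)|\le C,\qquad |h_M(x)-x_M|\le C\theta^k. \tag{2}
$$

Replacing $P$ by the law of $M_m$ changes $\Lambda$ into $\Lambda^m$. When working with operators we may therefore assume $|h_T-x_T|\le r_0/4$ for all $T$ in the support.

On the Hilbert space $H$ of square integrable holomorphic functions on $U$, define

$$
\mathcal L_nF(x)=\mathbb E\big[\ell(Tx)^nF(h_T(x))\big],\qquad n\in\mathbb C .
$$

Up to a change of chart, this is the continuation proposed in [2]. Taylor expansion of $F$ about $x_T$ shows that $\mathcal L_n$ is of trace class and entire in $n$.

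An operator $F\mapsto w\cdot F\circ h$, where $h$ maps $U$ into a compact subset, has trace $w(x^*)/\det(1-Dh(x^*))$, with $x^*$ the fixed point of $h$ [16]. Consequently $\operatorname{tr}\mathcal L_n^k=\tau_k(n)$, where

$$
\tau_k(n)=\mathbb E\big[\omega(M_k)\lambda(M_k)^n\big],\qquad
\omega(M)=\prod_{i=2}^R\Big(1-\frac{\lambda_i}{\lambda(M)}\Big)^{-1}\in[1/C,C]. \tag{3}
$$

In terms of the eigenvalues $\mu_j(n)$ of $\mathcal L_n$, the Fredholm determinant is

$$
d(z,n)=\prod_j\big(1-z\mu_j(n)\big)=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}\tau_k(n)\Big). \tag{4}
$$

It is entire in $(z,n)$, and the last expression holds for small $z$ [17].

For real $n$, the number $\Lambda(n)$ is a simple eigenvalue of maximal modulus. Indeed, by (P1) the operator $\mathcal L_n/\Lambda(n)$ has bounded powers, and the Cesàro means of its iterates on the constant function converge to an eigenfunction $F$ that is positive on $\Delta$. Let $G$ be another real eigenfunction. The sets where $G/F$ attains its maximum and its minimum on $\Delta$ are closed and invariant under every $h_T$. Both contain the fixed point of $h_T$, so $G/F$ is constant.

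Thus **$\Lambda$ is real analytic on the whole real axis**, and Jensen's inequality gives $\gamma=\Lambda'(0)$.

## IV. The replica symmetric eigenvalue in the presence of a gap

We call an ensemble *gapped* if there are $\rho>0$ and $0<q<1$ such that

$$
\lambda(M)/\rho^k\in(0,q]\cup\{1\}
$$

for all $k$ and all products of length $k$, and the value $1$ occurs. This depends only on the support. It is a variant of the dominant product condition of Guglielmi and Protasov [18], and it allows an exponential number of maximizing products.

Let $\Omega_a=\{n\in\mathbb C:\operatorname{Re}n>a|n|^{1/2}\}$. We call a function *tame* if it is holomorphic on some $\Omega_a$ and bounded there by $Ce^{C\operatorname{Re}n}$. The moments of a finite chain are tame.

**Theorem 1.** *Let $P$ be gapped, and let $S$ be a set of positive integers with $\sum_{n\in S}1/n=\infty$.*

*(a) There is a monic polynomial $\mathcal P(y,n)$ in $y$, with tame coefficients, of which $\Lambda(n)$ is a root of maximal modulus for all large real $n$.*

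*(b) If a polynomial $\mathcal R(y,n)$ with tame coefficients satisfies $\mathcal R(\Lambda(n),n)=0$ for all large $n\in S$, then it does so for all large real $n$. In particular, any tame function that agrees with $\Lambda$ on $S$ continues along the real axis to $n=0$, where its derivative is $\gamma$.*

*(c) If $\tilde P$ is also gapped and $\tilde\Lambda=\Lambda$ on $S$, then $\tilde\Lambda=\Lambda$ on $\mathbb R$ and $\tilde\gamma=\gamma$.*

*Proof.* The gap survives the replacement made in Sec. III. We may also take $\rho=1$. Both changes are undone by substituting $(y/\rho^n)^m$ for $y$ in $\mathcal P$ and normalizing.

Now $\Lambda(n)$ decreases to a limit $\Lambda_\infty\le1$, and this limit is positive. To see this, take a product $M$ of length $k$ with $\lambda(M)=1$. In $M^j$ replace the factors, one at a time, by matrices of the support that are entrywise larger than $q^{1/2}$ times the original factor. Each step multiplies $\lambda$ by more than $q$, so by the gap it remains $1$. Hence $\lambda(M_{kj})=1$ has probability at least $p^{kj}$ for some $p>0$, and $\Lambda_\infty\ge p$.

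In App. A we show that there are $r_1>1/\Lambda_\infty$ and $\sigma_0$ with

$$
\ln|d(z,n)|\le C|n|^{1/2}\qquad\text{for }|z|\le r_1,\ \operatorname{Re}n\ge\sigma_0. \tag{5}
$$

Write $\sigma=\operatorname{Re}n$. By the gap, $\tau_k(n)$ is bounded and differs from a number independent of $n$ by at most $Cq^\sigma$, uniformly in $k$. So (4) gives $|\mu_j(n)|\le1$, and

$$
|d(z,n)-d(z,n')|\le Cq^\sigma\qquad\text{for }|z|\le\tfrac12,\ \operatorname{Re}n'\ge\sigma .
$$

Fix $r_2\in(1/\Lambda_\infty,r_1)$. Hadamard's three circle theorem and (5) yield, for $|z|\le r_2$,

$$
|d(z,n)-d(z,n')|\le C\exp\big(-c\sigma+C\max(|n|,|n'|)^{1/2}\big).
$$

Taking consecutive integers for $n$ and $n'$ shows that $d(\cdot,n)$ converges along the integers to a function $d_\infty$ with $d_\infty(0)=1$. Taking $n'=\lceil\sigma\rceil$ then shows, for large $a$, that $|d(z,n)-d_\infty(z)|\le Ce^{-c\sigma}$ on $\Omega_a$.

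Choose $r\in(1/\Lambda_\infty,r_2)$ such that $d_\infty$ has no zero on $|z|=r$. On $\Omega_a$ we have $\sigma>a^2$. So for large $a$, by Rouché's theorem, $d(\cdot,n)$ has no zero on this circle and a constant number of zeros inside. Therefore

$$
\mathcal P(y,n)=\prod_{|\mu_j(n)|>1/r}\big(y-\mu_j(n)\big)
$$

has bounded holomorphic coefficients. Since $\Lambda(n)\ge\Lambda_\infty>1/r$, this proves (a).

Next, a tame function $g$ that vanishes at all large $n\in S$ is zero. We use a device familiar from Ilyashenko's work on quasi-analytic classes [19]. For $\operatorname{Re}w>0$ let

$$
\zeta(w)=w+(w+1)^{2/3}+b .
$$

Then $\operatorname{Re}\zeta\ge\frac12|w+1|^{2/3}+b$ and $|\zeta|\le2|w+1|+b$, so $\zeta$ takes values in $\Omega_a$ if $b$ is large. The function $e^{-C\zeta}g(\zeta)$ is bounded on the half-plane. For large $n\in S$ it has real zeros $w_n\le n$ that tend to infinity. These violate the Blaschke condition, so $g=0$.

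To prove (b), factor $\mathcal P$ into monic irreducible polynomials over the field of meromorphic functions on $\Omega_a$. The coefficients of a factor are symmetric functions of some roots of $\mathcal P$. Hence they have no poles and are tame. Since $\Lambda$ is real analytic, one factor $\mathcal Q$ has the root $\Lambda(n)$ for all large real $n$. The resultant of $\mathcal Q$ and $\mathcal R$ is tame and vanishes at the large elements of $S$, hence identically. So $\mathcal Q$ divides $\mathcal R$. The last assertion of (b) is the case $\mathcal R=y-g(n)$.

For (c), apply (b) to $\mathcal R=\tilde{\mathcal P}$. This gives $\Lambda\le\tilde\Lambda$ for large real $n$. By symmetry equality holds there, and by analyticity it holds everywhere. ∎

The hypothesis is satisfied by the following models.

1. Every finite ensemble of symmetric matrices. After a conjugation this includes Ising chains with finitely many bond values in a uniform field.
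2. $T=DK$, where $D$ and $K$ are independent and take finitely many values, $D$ is diagonal, and $K$ is positive semidefinite. This includes ferromagnetic Ising and Potts chains with discrete random bonds and fields.
3. Ising chains with independent bonds and fields taking finitely many values, with bonds of either sign, if the set of field values is symmetric about zero.

To verify this, consider a finite family of matrices of Euclidean operator norm at most $1$, each with a simple largest singular value. Suppose a product contains a factor, or a cyclically adjacent pair of factors, of norm less than $1$. Then its spectral radius is at most a fixed $q<1$. Otherwise the leading singular vectors of consecutive factors match up to sign, and the spectral radius is $1$.

This settles case 1, with $\rho=\max\|T\|$. In case 2 put $\rho=\max\lambda(DK)$ and $B_{D,K}=\rho^{-1/2}D^{1/2}K^{1/2}$. A normalized product is similar to the cyclic product of the matrices $B_{D_i,K_i}B_{D_{i+1},K_i}^{\mathsf T}$, so the same argument applies. In case 3, spin flips turn the square of any product into a product of case 2 with bonds $|J_i|$. The maximum is attained with constant or alternating fields.

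## V. The replica symmetric spectrum

Without a gap one can use the smaller eigenvalues of the symmetric block. For generic finite ensembles they are algebraic conjugates of the largest one, and so are fixed by it.

**Theorem 2.**

*(a) Suppose two ensembles have blocks $\mathcal T_n^{[n]}$ with the same characteristic polynomial for all large multiples $n$ of some integer $m\ge1$. Then $\tilde\Lambda=\Lambda$ on $\mathbb R$.*

*(b) Let $P$ have $s\ge2$ atoms. Suppose that their entries, together with $s-1$ of their probabilities, are algebraically independent over $\mathbb Q$, as is true for Lebesgue almost every choice. If a finite ensemble $\tilde P$ satisfies $\tilde\Lambda(n)=\Lambda(n)$ for all large integers $n$, then $\tilde\Lambda=\Lambda$ on $\mathbb R$.*

*(c) There is $n_*=n_*(R,s)$ such that two ensembles with at most $s$ atoms and equal $\Lambda(1),\dots,\Lambda(n_*)$ have equal $\Lambda(n)$ for all positive integers $n$.*

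By (c), finitely many replicas suffice in part (b) and in Theorem 1(c), once the number of atoms is bounded.

*Proof.* (a) Let $\rho$ be the supremum of $\lambda(M)^{1/k}$ over the products of both ensembles, and let $\theta$ serve for both. For a product of length $k$, (P2) gives

$$
\operatorname{tr}\mathrm{Sym}^nM=\lambda^n\sum_{|\alpha|\le n}\prod_{i=2}^R(\lambda_i/\lambda)^{\alpha_i}
=\omega(M)\lambda^n+O\big(n^R(\theta\rho)^{kn}\big).
$$

The average of the left side is $\operatorname{tr}(\mathcal T_n^{[n]})^k$. Let $\nu_k$ be the difference between the two laws of $\lambda(M_k)$, each weighted by $\omega(M_k)$. Its moments of order $n_1+mj$, for a large multiple $n_1$ of $m$, are then $O((n_1+mj)^R(\theta\rho)^{k(n_1+mj)})$. Hence

$$
\int\frac{x^{n_1}}{w-x^m}\,d\nu_k(x)
$$

extends holomorphically to $|w|>(\theta\rho)^{km}$. By Stieltjes inversion, $\nu_k$ vanishes above $(\theta\rho)^k$. For real $n>0$ it follows that

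$$
|\tau_k(n)-\tilde\tau_k(n)|\le C(\theta\rho)^{kn}. \tag{6}
$$

One of the ensembles, say $P$, has a product with $\lambda^{1/k}>\theta^{1/3}\rho$. Replacing the factors in its powers by nearby matrices gives $\Lambda(n)\ge p\,(\theta^{2/3}\rho)^n$ for some $p>0$. For large $n$ this exceeds $(\theta\rho)^n$. By (3) and (6), $\tau_k(n)$ and $\tilde\tau_k(n)$ then grow at the same rate in $k$, that is, $\tilde\Lambda(n)=\Lambda(n)$. Analyticity completes the proof.

(b) The characteristic polynomial $\chi_n(y)$ of $\mathcal T_n^{[n]}$ has degree

$$
D_n=\prod_{i=1}^{R-1}(1+n/i).
$$

We first show that it is irreducible over the field generated by the parameters of $P$. By Gauss's lemma, a factorization would have monic factors that are polynomial in the parameters. It would therefore survive every specialization.

Choose equal probabilities. Let the first atom be diagonal with distinct prime entries, let the second have all entries equal to a variable $x$, and let the others vanish. Then $\mathcal T_n^{[n]}$ is a diagonal matrix with distinct entries, plus $x^n$ times a matrix of rank one with no zero entry. So $\chi_n=p_1(y)-x^np_2(y)$, where $p_1$ has simple roots and is coprime to $p_2$. By Eisenstein's criterion at a root of $p_1$, this is irreducible in $\mathbb C[x,y]$.

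Let $F$ be the field generated by the parameters of both ensembles. It has finite degree $e$ over a purely transcendental extension of the field of $P$, and $\chi_n$ stays irreducible over that extension. If $n$ is a multiple of $e\,(R-1)!$, then $D_n\equiv1 \pmod e$, so $\chi_n$ is irreducible over $F$ as well. The monic polynomial $\tilde\chi_n\in F[y]$ has the same degree and shares the root $\Lambda(n)$. Thus $\tilde\chi_n=\chi_n$, and (a) applies.

(c) Allow atoms to coincide. Pairs of ensembles then form a connected open semialgebraic parameter set. A Perron eigenvalue is simple, so each $\Lambda(n)-\tilde\Lambda(n)$ is analytic and semialgebraic on this set. The ring of such functions is Noetherian [20, Sec. 8.7]. Finitely many of the differences therefore generate the ideal of all of them. ∎

## VI. Ensembles with the same replica eigenvalues

We now show that the largest eigenvalues do not suffice for general ensembles.

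**Theorem 3.** *Let $R\ge2$, let $P_*$ be any ensemble, and let $0<\epsilon<1$. There are $t_0>0$ and ensembles $P_t$, $|t|\le t_0$, with a common support and within total variation distance $\epsilon$ of $P_*$, such that*

$$
\Lambda_{P_t}(n)=\Lambda_{P_0}(n)\quad(n=0,1,2,\dots),\qquad \gamma(P_t)=\gamma(P_0)+t .
$$

*The matrices added to $P_*$ can be taken symmetric and invertible. Alternatively they can be taken of rank one, and then all non-symmetric blocks of every $\mathcal T_n$ are independent of $t$ as well.*

The idea is to let the Perron vector of $\mathcal T_n$ visit infinitely many directions as $n$ grows. Each direction is visited on a set of integers with a convergent sum of reciprocals. On such a set the moments of a signed measure can be adjusted, as in the classical theory around Müntz's theorem [21].

**The ensemble.** After a rescaling, the matrices of $P_*$ have Euclidean operator norm at most $1/2$. Let $u_0,u_1,\dots$ be unit vectors in one plane, at angles $\vartheta/(j+1)$ from $(1,\dots,1)$ and on the same side of it. We take $\vartheta$ so small that their entries are positive and bounded away from zero. Fix $0\le\kappa<1$ and put

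$$
A_j=\kappa\mathbf 1+(1-\kappa)u_ju_j^{\mathsf T}.
$$

These matrices are positive and have norm $1$. They are invertible if $\kappa>0$ and of rank one if $\kappa=0$.

For $Q=2,4,8,\dots$ cut the integers $Q^{12}\le n<(2Q)^{12}$ into *blocks* of $Q^7$ consecutive integers. Group these into *rounds* of $Q$ consecutive blocks, and label the blocks of each round $0,\dots,Q-1$. The label $j(n)$ of the block containing $n$ satisfies

$$
j(n)+1\le n^{1/12}. \tag{7}
$$

Number all blocks in increasing order by $b=1,2,\dots$. Let $j_b$ be the label of block $b$, and let $m_b$ be the half-integer that separates it from the next block. With the value of $Q$ belonging to block $b$, set

$$
\eta_b=Q^{-6},\qquad \xi_b=\sum_{b'\ge b}\eta_{b'},\qquad p_{b+1}=p_be^{-\eta_bm_b},\qquad\sum_bp_b=1 .
$$

The sums $\xi_b$ converge because there are $4095\,Q^5$ blocks for each $Q$.

Call a sequence $\varphi=(\varphi_j)$ of real functions on $[-2,-1]$ *admissible* if $\int\varphi_j=0$ and $|\varphi_j|\le\epsilon2^{-j-3}$. Writing $\delta[T]$ for a point mass, we define the ensemble

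$$
P[\varphi]=(1-\epsilon)P_*+\frac\epsilon2\sum_bp_b\,\delta[e^{-\xi_b}A_{j_b}]
+\sum_{j\ge0}\int_{-2}^{-1}\big(\epsilon2^{-j-2}+\varphi_j(y)\big)\,\delta[e^yA_j]\,dy .
$$

With $s_j(z)=\int e^{zy}\varphi_j(y)\,dy$ we have

$$
\mathcal T_n[\varphi]-\mathcal T_n[0]=\sum_js_j(n)A_j^{\otimes n}. \tag{8}
$$

For $\kappa=0$ this difference vanishes on all non-symmetric blocks.

The law of $T/\|T\|$ does not depend on $\varphi$. Since $\gamma$ is $\mathbb E\ln\|T\|$ plus the Lyapunov exponent of that law,

$$
\gamma(P[\varphi])-\gamma(P[0])=\sum_js_j'(0). \tag{9}
$$

**The eigenvalue condition.** The following is proved in App. B.

**Lemma 1.** *For all large $n$, uniformly in admissible $\varphi$, the ensembles $P[\varphi]$ and $P[0]$ have the same $\Lambda(n)$ if and only if*

$$
s_{j(n)}(n)+\sum_{i\ne j(n)}\psi_{n,i}\,s_i(n)=0. \tag{10}
$$

*Here the coefficients $\psi_{n,i}$ are real, depend continuously on $\mathcal T_n[\varphi]$, and satisfy $|\psi_{n,i}|\le e^{-cn^{2/3}}$.*

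To solve these equations, let $S_j$ consist of one block from each round, namely the one whose label is congruent to $j$ modulo $Q$. Then $n\in S_{j(n)}$. Put

$$
G_j(z)=\prod_{s\in S_j}(1-z/s).
$$

App. C contains the proof of the next statement.

**Lemma 2.**

*(a) $|G_j(z)|$ and $|G_j(z)/(z-s)|$ are at most $\exp(C|z|^{11/12})$, uniformly in $j$ and $s\in S_j$.*

*(b) $|G_i(n)|\le|G'_{j(n)}(n)|\exp(Cn^{7/12}\ln n)$ for all $i$ and all integers $n\ge2^{12}$.*

*(c) There is an entire function $X$ with $X(0)=1$ and the following property. If $E$ is entire, has real coefficients, and satisfies $|E(z)|\le\exp(B|z|^{11/12})$, then $XE$ is the Laplace transform of a real function on $[-2,-1]$ bounded by a constant that depends only on $B$.*

**Proof of Theorem 3.** Fix a large $n_0$. Let $\mathcal V$ be the set of real sequences $(v_m)_{m\ge n_0}$ with $|v_m|\le e^{-\sqrt m}$. It is compact and convex in $\ell^1$, and on it convergence is the same as coordinatewise convergence. For $v\in\mathcal V$ define

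$$
E_j(z)=G_j(z)\Big[\delta_{j0}+z\sum_{m\ge n_0,\ j(m)=j}\frac{v_m}{z-m}\Big],
$$

$$
s_j(z)=t\,X(z)\,E_j(z)\,z\prod_{m=1}^{n_0-1}\Big(1-\frac zm\Big). \tag{11}
$$

By (7), the sum of $|v_m|$ over $j(m)=j$ is at most $C2^{-j}$. By Lemma 2(a) and (c), $s_j$ is the Laplace transform of a function $\varphi_j$ with $|\varphi_j|\le C(n_0)|t|2^{-j}$. Moreover $s_j(0)=0$. So there is $t_0=t_0(n_0)>0$ such that $\varphi$ is admissible for all $|t|\le t_0$ and all $v\in\mathcal V$.

For $n<n_0$ all $s_j(n)$ vanish, and $\mathcal T_n$ is unchanged. Also $s_j'(0)=t\delta_{j0}$, so by (9) the Lyapunov exponent changes by exactly $t$.

For $n\ge n_0$ we have $E_{j(n)}(n)=nG'_{j(n)}(n)v_n$. The remaining factors in (11) do not depend on $j$. Equation (10) therefore holds if

$$
v_n=\mathcal F(v)_n:=-\frac1{nG'_{j(n)}(n)}\sum_{i\ne j(n)}\psi_{n,i}E_i(n).
$$

The sum defining $E_i(n)$ with $i\ne j(n)$ contains only indices $m\ne n$. Hence

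$$
\sum_{i\ne j(n)}|E_i(n)|\le Cn\sup_i|G_i(n)| .
$$

Lemmas 1 and 2(b) now give

$$
|\mathcal F(v)_n|\le C\exp\big(-cn^{2/3}+Cn^{7/12}\ln n\big),
$$

with constants independent of $n_0$ and $t$. Since $2/3>7/12$, this is at most $e^{-\sqrt n}$ once $n_0$ is large.

Thus $\mathcal F$ maps $\mathcal V$ into itself. It is continuous by (8), (11) and dominated convergence. Schauder's theorem provides a fixed point for each $|t|\le t_0$, and we take $P_t=P[\varphi]$. ∎

By Sec. III, each $\Lambda_{P_t}$ is analytic on the real axis and is a simple eigenvalue there. The functions $\Lambda_{P_t}$ agree at all non-negative integers and have different slopes at zero.

The ensembles differ in the conditional law of the additive constant of the Hamiltonian, given the couplings. The correlation between the two is essential: the law of an independent scalar factor is fixed by its moments. By Theorem 2(a), some of the smaller symmetric eigenvalues must depend on $t$.

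## VII. Two-point correlations

For $R=2$, Theorem 1 also justifies the continuation in the non-symmetric blocks. The block with partition $[n-k,k]$ is $\mathbb E[(\det T)^k\,\mathrm{Sym}^{n-2k}T]$. Suppose $(\det T)^k>0$ on the support, and let $P^{(k)}$ be the ensemble proportional to $(\det T)^kP$. The largest eigenvalue of the block is

$$
\mathbb E(\det T)^k\cdot\Lambda_{P^{(k)}}(n-2k). \tag{12}
$$

If $P$ is gapped, so is $P^{(k)}$, because it has the same support. The continuation of (12) is then unique in the sense of Theorem 1. Its value at $n=0$ is the exponential rate of $\mathbb E[(\det M_N)^k\lambda(M_N)^{-2k}]$.

In an open chain, the connected correlation of two spins at distance $N$ equals

$$
\frac{4a_+a_-b_+b_-\det M_N}{(a^{\mathsf T}M_Nb)^2},
$$

where the positive vectors $a$ and $b$ represent the rest of the chain. By (P1) this lies within constant factors of $\det M_N/\lambda(M_N)^2$. So the continuation gives the decay rate of the $k$-th moment of the correlation, as found in [2,3,5]. In the gapped case that rate is fixed by the integer replica eigenvalues alone.

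## VIII. Summary and outlook

We have examined the step from integer $n$ to $n=0$ in the replica approach to products of positive random matrices. The spectrum of the replica symmetric block always determines the free energy. Its largest eigenvalue does so among gapped ensembles, and for almost every finite ensemble among all finite ones. For general bounded disorder it does not, and the failure occurs on a dense set of ensembles. Bounded disorder and analyticity in real $n$ are therefore not enough to justify the replica limit.

We have not decided whether uniqueness holds for every finite ensemble, or for regular densities such as uniformly distributed fields. Matrices with entries of both signs, and the non-symmetric blocks for $R>2$, also remain to be treated.

## Appendix A: Growth of the Fredholm determinant

We prove (5), with $\rho=1$. By (P1) all products are bounded. Following Rota and Strang [22], put

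$$
W(v)=\sup_M\|Mv\|_1,
$$

the supremum being over the identity and all products. This is a norm with $W(Mv)\le W(v)$, and $\ln W$ is Lipschitz on $\Delta$.

Let $\sigma=\operatorname{Re}n\ge\sigma_0\ge2$, $\delta=r_0/|n|$ and $K=\lceil b\ln|n|\rceil$. By (2) we can choose $b$, independently of $\sigma_0$, so that $|h_M-x_M|\le\delta/4$ on $U$ for all products of length $K$. Below, constants may depend on $\sigma_0$ but not on $n$.

Let $\nu$ be the law of $M_K$ weighted by $\lambda(M_K)^{\sigma_0}$. Its mass is at most $C\Lambda(\sigma_0)^K$. For multi-indices $\alpha$ define

$$
(\mathsf XF)(M,\alpha)=W(x_M)^{-\sigma}\Big(\frac\delta2\Big)^{|\alpha|}\frac{\partial^\alpha F(x_M)}{\alpha!},
$$

$$
f_{M,\alpha}(x)=\frac{W(x_M)^\sigma}{\lambda(M)^{\sigma_0}}\,\ell(Mx)^n\Big(\frac{2(h_M(x)-x_M)}\delta\Big)^\alpha ,
$$

$$
\mathsf Yg=\sum_\alpha\int g(M,\alpha)f_{M,\alpha}\,d\nu(M).
$$

The operators $\mathsf X$ and $\mathsf Y$ are bounded between $H$ and $L^2(\nu\times\text{counting measure})$. Taylor's formula gives $\mathcal L_n^K=\mathsf Y\mathsf X$. The nonzero eigenvalues of this operator, with multiplicities, are those of $\mathsf X\mathsf Y$, whose kernel is $(\mathsf Xf_{M',\alpha'})(M,\alpha)$.

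On the polydisc of radius $\delta$ about $x_M$, (2) gives $|\ell(M'x)^n|\le C\ell(M'x_M)^\sigma$. Since $\sigma\delta\le r_0$, we also have $W(x_{M'})^\sigma\le CW(h_{M'}(x_M))^\sigma$. Cauchy's estimate therefore bounds the kernel by

$$
C\,2^{-|\alpha|-|\alpha'|}\,\lambda(M')^{-\sigma_0}\Big(\frac{W(M'x_M)}{W(x_M)}\Big)^{\sigma}\le C\,2^{-|\alpha|-|\alpha'|}.
$$

In the last step we used that the ratio is at most $1$, and also at most $C\lambda(M')$. The Hilbert–Schmidt norm of $\mathsf X\mathsf Y$ is thus at most $C\Lambda(\sigma_0)^K$. Schur's inequality [17] yields

$$
\sum_j|\mu_j(n)|^{2K}\le C\Lambda(\sigma_0)^{2K}. \tag{A1}
$$

For integers $p\ge2$ and all complex $u$,

$$
\ln|1-u|\le-\operatorname{Re}\sum_{k<p}\frac{u^k}k+4p|u|^p .
$$

For $|u|\le1-1/p$ this follows from the logarithmic series. Otherwise it follows from $\ln|1-u|\le|u|$ and $(1-1/p)^p\ge1/4$.

Apply it with $p=2K$ and $u=z\mu_j$, and sum over $j$. Using (A1) and $|\tau_k(n)|\le C\Lambda(\sigma_0)^k$, we obtain

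$$
\ln|d(z,n)|\le CK\big(r_1\Lambda(\sigma_0)\big)^{2K}\qquad\text{for }|z|\le r_1,
$$

whenever $r_1>1/\Lambda_\infty$. Choose $r_1$ and then $\sigma_0$ so that $r_1\Lambda(\sigma_0)\le e^{1/(8b)}$. The right side is then at most $C|n|^{1/4}\ln|n|$, which proves (5).

## Appendix B: Proof of Lemma 1

Let $g_b(n)=p_be^{-n\xi_b}$, so that

$$
g_{b+1}(n)/g_b(n)=e^{\eta_b(n-m_b)}.
$$

Suppose $n$ lies in block $b$. One of the distances $m_b-n$ and $n-m_{b-1}$ is at least $Q^7/2$, and the other is at least $1/2$. Beyond the two neighbouring blocks, each further step away from $b$ reduces $g$ by a factor $e^{-Q/128}$ or smaller. Hence, for large $n$,

$$
\sum_{b'\ne b}\frac{g_{b'}(n)}{g_b(n)}\le\frac{e^{-Q^{-6}/2}+e^{-Q/2}}{1-e^{-Q/128}}\le1-\frac{Q^{-6}}4\le1-\frac1{4\sqrt n}.
$$

In particular $g_b(n)=\max_{b'}g_{b'}(n)$. This is $e^{-o(n)}$, because $\xi_{b'}\to0$.

Write $j=j(n)$. The first and third parts of $P[\varphi]$ live on matrices of norm at most $1/2$. Dividing by $\epsilon g_b(n)/2$ therefore brings $\mathcal T_n[\varphi]$ into the form

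$$
\sum_i\alpha_iA_i^{\otimes n}+B,
$$

with $\alpha_i\ge0$ and

$$
1\le\alpha_j\le2,\qquad\sum_{i\ne j}\alpha_i\le1-\frac1{4\sqrt n},\qquad\|B\|\le e^{-n/2}.
$$

All terms have non-negative entries, so the Perron eigenvalue $L$ of this matrix is at least $\alpha_j$.

For $i\ne j$, the angle $\vartheta_{ij}$ between $u_i$ and $u_j$ is at least $\vartheta/((j+1)(j+2))$. Consequently

$$
\|A_iA_j\|\le\kappa+(1-\kappa)\sqrt{1-(1-\kappa^2)\sin^2\vartheta_{ij}}\le e^{-c(j+1)^{-4}},
$$

and (7) gives $\|A_iA_j\|^n\le e^{-cn^{2/3}}$.

Let $\Phi$ be the positive unit right Perron vector, and put $\varrho=\sup_{i\ne j}\|A_i^{\otimes n}\Phi\|$. Applying $A_i^{\otimes n}$ to the eigenvalue equation gives

$$
\varrho\le2e^{-cn^{2/3}}+\Big(1-\frac1{4\sqrt n}\Big)\varrho+e^{-n/2}.
$$

So $\varrho\le e^{-cn^{2/3}}$ for large $n$, with a smaller $c$.

The eigenvalue equation also shows that $(L-\alpha_jA_j^{\otimes n})\Phi$ has norm at most $\varrho+\|B\|$. On the orthogonal complement of $u_j^{\otimes n}$, the symmetric matrix $L-\alpha_jA_j^{\otimes n}$ is at least $1-\kappa$. Hence $\|\Phi-u_j^{\otimes n}\|\to0$, uniformly in $\varphi$. Transposition changes only $B$, so the same conclusions hold for the left Perron vector.

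Finally, let $\Phi$ be the right Perron vector of $\mathcal T_n[0]$ and $\Psi$ the left Perron vector of $\mathcal T_n[\varphi]$. By (8),

$$
\big(\Lambda_{P[\varphi]}(n)-\Lambda_{P[0]}(n)\big)\langle\Psi,\Phi\rangle=\sum_is_i(n)\langle\Psi,A_i^{\otimes n}\Phi\rangle .
$$

The coefficient of $s_j(n)$ tends to $1$, and the others are at most $\varrho$ in modulus. Dividing by the former gives (10). Continuity holds because Perron eigenvalues are simple. ∎

## Appendix C: Proof of Lemma 2

(a) The number of elements of $S_j$ below $x$ is at most $Cx^{11/12}$. Hence

$$
\sum_{s\in S_j}\ln\Big(1+\frac rs\Big)\le C\int_0^\infty\frac{r\,x^{11/12}}{x(x+r)}\,dx\le Cr^{11/12}.
$$

The same bound holds if one factor is omitted.

(b) Let

$$
w_i(n)=\prod_{s\in S_i\setminus\{n\}}|1-n/s|.
$$

Then $|G_i(n)|\le w_i(n)$ and $|G'_{j(n)}(n)|=w_{j(n)}(n)/n$. It suffices to show that $|\ln w_i(n)-\ln w_j(n)|\le Cn^{7/12}\ln n$ for all $i$ and $j$.

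The round containing $n$ and its two neighbours contain at most $Cn^{7/12}$ points of each set. Each of these points contributes at most $C\ln n$ in modulus.

Any other round $I$ contains exactly $Q^7$ points of each set, and $Q^7\le s^{7/12}$ on $I$. Pairing the points bounds the contribution of $I$ to the difference by

$$
\int_Is^{7/12}\Big|\frac{\partial}{\partial s}\ln\Big|1-\frac ns\Big|\Big|\,ds .
$$

The sum over these rounds is at most

$$
\int_{s\ge1,\ |s-n|\ge1}\frac{n\,s^{-5/12}}{|s-n|}\,ds\le Cn^{7/12}\ln n .
$$

(c) Convolve the uniform densities on intervals of lengths proportional to $k^{-24/23}$, $k\ge1$, with total length $1$, as in [23, Sec. 1.3]. After a translation we obtain a smooth probability density $\chi$ supported in $[-2,-1]$. Its Laplace transform $X$ satisfies, for real $x$,

$$
|X(ix)|\le\prod_k\min\big(1,Ck^{24/23}/|x|\big)\le Ce^{-c|x|^{23/24}} .
$$

Write $E(z)=\sum_ke_kz^k$. Cauchy's estimate gives $\sum_k|e_k||x|^k\le2\exp(B|2x|^{11/12})$. Since $23/24>11/12$,

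$$
\sum_k|e_k|\,\|\chi^{(k)}\|_\infty\le\frac1\pi\int e^{B|2x|^{11/12}}|X(ix)|\,dx<\infty .
$$

Thus $\sum_k(-1)^ke_k\chi^{(k)}$ converges uniformly to a real function supported in $[-2,-1]$. It has the required bound, and its Laplace transform is $XE$. ∎
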